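\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
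\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Residual irreducibility of type A subrepresentations]
{A short proof of residual irreducibility for type A subrepresentations of compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system of representations of the
\'etale fundamental group of a smooth variety over a number field. Hui proved, under two local
conditions, that for almost all $\lambda$ the type A irreducible subrepresentations of
$\rho_\lambda\otimes\Ql$ are residually irreducible. We give a short proof that rests on class
field theory and the choice of one Frobenius element. It uses no algebraic envelopes, Nori theory,
Bruhat--Tits theory, or independence of formal bi-characters, and it needs the local conditions
at only one closed point.
\end{abstract}

\maketitle
\tableofcontents

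\section{Introduction}
This article gives a new proof of the main theorem of Hui \cite[Theorem 1.2]{Hu23}, which concerns
the reductions modulo $\ell$ of the irreducible constituents of a compatible system.

For a representation of a profinite group on a finite-dimensional $\Ql$-vector space $W$, write
$\bG_W$ for the Zariski closure of the image (the \emph{algebraic monodromy group}) and
$\overline W^{\sss}$ for the semisimplified reduction. A semisimple $W$ is \emph{of type A} when
all simple factors of $\bG_W^\circ$ have type A; tori are allowed. It is
\emph{residually irreducible} when $\overline W^{\sss}$ is irreducible. The model for results on
residual irreducibility is Serre's theorem \cite{Se72} that the Galois group acts on the
$\ell$-torsion of an elliptic curve without complex multiplication through all of
$\GL_2(\F_\ell)$, once $\ell$ is large.

Let $K$ and $E$ be number fields and $X$ a smooth, separated, geometrically connected $K$-scheme.
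A closed point $x\in X$ determines, up to conjugation, a homomorphism
$sp_x:\Gal_{K(x)}\to\pi_1(X)$. A family
\begin{equation}\label{sys}
\{\rho_\lambda:\pi_1(X)\to\GL_n(E_\lambda)\}_\lambda
\end{equation}
indexed by the finite places of $E$ is an \emph{$E$-rational compatible system} if, for each $x$,
the representations $\rho_{\lambda,x}:=\rho_\lambda\circ sp_x$ are $E$-rational and compatible in
the sense of Serre (\S\ref{cs}). Throughout, $\ell$ is the prime below $\lambda$, and
$\bar\epsilon_\ell$ is the mod $\ell$ cyclotomic character. ``Almost all'' means all but finitely many.

\begin{thm}\label{main}
Let \eqref{sys} be a semisimple $E$-rational compatible system. Assume that there are a closed
point $x\in X$, integers $N_1,N_2\geq0$, and a finite extension $K'/K(x)$ such that, for almost
all $\lambda$:
\begin{enumerate}[(a)]
\item at every place of $K(x)$ dividing $\ell$, the representation
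$\bar\rho_{\lambda,x}^{\sss}\otimes\bar\epsilon_\ell^{N_1}$ has its tame inertia weights in $[0,N_2]$;
\item at every finite place $w\nmid\ell$ of $K'$, the restriction of
$\bar\rho_{\lambda,x}^{\sss}$ to $\Gal_{K'_w}$ has unramified semisimplification.
\end{enumerate}
Then, for almost all $\lambda$, every type A irreducible subrepresentation of
$\rho_\lambda\otimes_{E_\lambda}\Ql$ is residually irreducible.
\end{thm}

This contains \cite[Theorem 1.2]{Hu23}, where (a) and (b) are assumed at every closed point.

\begin{cor}\label{cor}
In the situation of Theorem \ref{main}, the following hold for almost all $\lambda$ and every
irreducible subrepresentation $W$ of $\rho_\lambda\otimes\Ql$.
\begin{enumerate}[(i)]
\item If $\dim W\leq3$, then $W$ is residually irreducible.
\item If $W$ is of type A and $\bG_W^\circ$ is irreducible on $W$, then the commutator subgroup of
$\pi_1(X)$ is irreducible on $\overline W^{\sss}$.
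\end{enumerate}
\end{cor}

Part (i) is \cite[Corollary 1.3]{Hu23}. For $X=\operatorname{Spec}K$, part (ii) gives residual
irreducibility over $K(\zeta_\ell)$. This is the form in which the theorem enters Hui's
application to automorphic Galois representations of dimension at most six
\cite[Theorems 3.12(v) and 1.4(i)]{Hu23}. We do not revisit the automorphic applications here.

For $\lambda$ above a set of primes of density one, residual irreducibility is known with no
restriction on the type, by \cite[Proposition 5.3.2]{BLGGT14}, \cite{PSW18}, and \cite{BH26} in
increasing generality. To reach almost all $\lambda$, Hui approximates the residual image by a
reductive group, its \emph{algebraic envelope}, built from \cite{No87} and \cite{Hu15}. He compares
the envelope with the algebraic monodromy group by means of the $\lambda$-independence of formal
bi-characters \cite{Hu13} and of reductive models obtained from Bruhat--Tits theory, \cite{CHT17},
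and \cite{HL20}. A specialization argument and an induction on the number of components finish his
proof. The envelopes carry more information than Theorem \ref{main}, and we do not recover it.
Our proof uses none of these results, because it never determines the residual image. It shows
instead that an invariant subspace would produce a mod $\ell$ character that cannot exist.

The case $\bG_W=\GL_W$ shows the idea. Suppose that a reduction $\overline W$ has a proper nonzero
invariant subspace $A$, and put $\chi=\det\Hom(\overline W/A,A)$. By (a), (b), and class field
theory, a fixed power $\chi^h$ is the reduction of an algebraic Hecke character $\psi$ from a
finite list. Adjoin the whole list to the system, and then choose a Frobenius element $F$ that
separates the weights of a suitable tensor construction. It still separates them modulo almost all
$\lambda$. Now $\chi(F)$ is the reduction of the value at $F$ of a nontrivial product $\mu$ of
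roots. The single congruence $\chi(F)^h\equiv\psi(F)$ therefore forces $\mu^h=\psi$ on a maximal
torus. This is impossible, since $\psi$ is trivial on the derived group. For a general $W$ of type
A, a computation with matrix units transfers an invariant subspace of $\overline W$ to the standard
representation of some factor $\SL_m$, where the same argument applies.

Several ingredients have earlier sources. The use of tame inertia, the Hermite--Minkowski theorem,
and Hecke characters in \S\ref{small} is Serre's method for $\GL_2$ \cite{Se72}. A finite list of
Hecke characters also appears in \cite{PSW18}. Generic Frobenius elements come from \cite{Se81}
and \cite{LP92}; see also \cite[Lemma 5.3.1]{BLGGT14}. Adjoining an abelian system to detect the
derived group, and reducing relations among Frobenius eigenvalues modulo $\ell$, are ideas of
\cite{Hu13,Hu15}. Our matrix computation is a form of the rigidity of equal rank subgroups in type
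A that is used in \cite{HL16,Hu23}. The new point is to apply these tools directly to the
stabilizer of one subspace, and to handle the base $X$ by the theorem of Katz and Lang.

Section 2 collects elementary lemmas and states the classical theorems that we quote.
Section 3 constructs $F$ and proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}
\subsection{Notation and conventions}
\begin{itemize}
\item $\Pi:=\pi_1(X)$ and $\Delta:=\pi_1(X_{\overline K})=\ker(\Pi\to\Gal_K)$. We may assume $X$
has finite type, since the fundamental group of an affine neighbourhood of $x$ surjects onto $\Pi$.
An open subgroup of $\Pi$ is the fundamental group of a scheme of the same kind over a finite
extension of $K$, so all statements about $\Pi$ apply to it.
\item $\cO$ is the valuation ring of $\Ql$ and $k=\overline\F_\ell$ its residue field. A bar
denotes reduction. A \emph{lattice} is the $\cO$-span of a basis.
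\item Representations of profinite groups are continuous. Those over $\Ql$ are defined over a
finite extension of $\Q_\ell$, and hence have stable lattices.
\item For each $\lambda$, fix any $\Q_\ell$-embedding $E_\lambda\to\Ql$ and extend $E\to\Ql$ to
$\iota_\lambda:\overline\Q\to\Ql$. We view algebraic numbers in $\Ql$ through $\iota_\lambda$.
A given nonzero algebraic number lies in $\cO^*$ for almost all $\lambda$.
\item If $\bT$ is a maximal torus of a connected reductive group $\bG$, then
$\bT^{\sss}:=\bT\cap\bG^{\der}$. It is a maximal torus of the derived group $\bG^{\der}$.
Weights are written multiplicatively.
\end{itemize}

\subsection{Two group theoretic lemmas}
The first lemma puts a type A representation in integral form.

\begin{lemma}\label{model}
Let $\ell$ be large in terms of $n$. Let $\sigma:\Pi\to\GL(W)$ be irreducible of type A and
dimension $w\leq n$, with $\bG_W$ connected. There are a group $\bS=\prod_i\SL_{m_i}$ with
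$2\leq m_i\leq n$, a homomorphism $\phi:\bS\to\GL_w$ over $\cO$, and a basis of $W$ such that:
\begin{enumerate}[(i)]
\item over $\Ql$, the map $\phi$ is an isogeny onto $\bG_W^{\der}$, and it sends the diagonal torus
$\bD\subset\bS$ to diagonal matrices;
\item $\Lie(\bS_k)$ is irreducible on $k^w$;
\item each $\sigma(\gamma)$ has the form $z_\gamma\phi(g_\gamma)$ with $z_\gamma\in\cO^*$ and
$g_\gamma\in\bS(\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centre of $\bG_W$ consists of scalars. So $W$ is an irreducible representation $\phi$ of the
simply connected cover $\bS=\prod_i\SL_{m_i}$ of $\bG_W^{\der}$, which has rank less than $n$. By
Weyl's dimension formula there are finitely many such pairs $(\bS,\phi)$, and their list does not
depend on $\ell$. For each, fix a model over $\Q$ with a basis of weight vectors. By Burnside's
theorem, $d\phi(\Lie\bS)$ generates the unital algebra $M_w(\Q)$. After inverting finitely many
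primes, $\phi$ is integral and $d\phi(\Lie\bS)$ generates the integral matrix algebra. This gives
(i) and (ii).

The image of $\Pi$ in the adjoint group is a compact subgroup of $\prod_i\PGL_{m_i}(M)$ for some
finite extension $M/\Q_\ell$. The groups $M^*/(M^*)^{m_i}$ are finite, so its preimage in
$\bS(\Ql)$ lies in $\bS(M')$ for a finite extension $M'/M$. The preimage is compact, because an
isogeny is proper on points over a local field. It therefore stabilizes a lattice in each
$\Ql^{m_i}$, and is conjugated into $\bS(\cO)$ by some $g\in\prod_i\GL_{m_i}(\Ql)$. Rescale $g$ so
that $g\in\bS(\Ql)$, and change the basis of $W$ by $\phi(g)$. Then
$\sigma(\gamma)=z_\gamma\phi(g_\gamma)$ with $g_\gamma\in\bS(\cO)$, and
$z_\gamma^w=\det\sigma(\gamma)$ is a unit.
\end{proof}

The second lemma deals with disconnected monodromy.

\begin{lemma}\label{average}
Let $\Pi'$ be an open normal subgroup of $\Pi$ of index prime to $\ell$, and $W$ an irreducible
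$\Ql$-representation of $\Pi$. Suppose $W|_{\Pi'}\cong\bigoplus_iW_i^{\oplus f_i}$, where the
$\overline W_i^{\sss}$ are irreducible and pairwise non-isomorphic. Then $W$ is residually
irreducible.
\end{lemma}

\begin{proof}
Choose a $\Pi$-stable lattice $\Lambda\subset W$ and $\Pi'$-stable lattices
$\Lambda_i\subset W_i$. The map $\cO[\Pi']\to\prod_i\End_{\cO}(\Lambda_i)$ is surjective after
reduction, by the density theorem, and hence surjective by Nakayama's lemma. Thus $\Lambda$ is a
module over this product of matrix algebras. Since $\cO$ is local, it follows that
$\Lambda\cong\bigoplus_i\Lambda_i^{\oplus f_i}$ over $\Pi'$. Consequently $\overline\Lambda$ is
semisimple over $\Pi'$, and the reduction map
$$\End_{\Pi'}(\Lambda)=\prod_iM_{f_i}(\cO)\longrightarrow
\prod_iM_{f_i}(k)=\End_{\Pi'}(\overline\Lambda)$$
is surjective. Let $U\subset\overline\Lambda$ be $\Pi$-stable. Take a $\Pi'$-equivariant projector
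onto $U$, lift it to $\End_{\Pi'}(\Lambda)$, and average the conjugates of the lift over
$\Pi/\Pi'$. The average is a scalar by Schur's lemma, and it still reduces to a projector onto $U$.
So $U$ is $0$ or $\overline\Lambda$.
\end{proof}

\subsection{Compatible systems and algebraic monodromy groups}\label{cs}
By a \emph{system} of $\Pi$ we mean a family $\{V_\lambda\}_\lambda$ of semisimple
$\Ql$-representations of a common dimension with the following property. For each closed point $x$
there are a finite set $S_x$ of places of $K(x)$ and polynomials $P_{x,v}\in\overline\Q[T]$, for
finite $v\notin S_x$, such that whenever $v\nmid\ell$ the pullback of $V_\lambda$ by $sp_x$ is
unramified at $v$ and $\Frob_v$ has characteristic polynomial $P_{x,v}$ on it. Serre's
$E$-rational compatibility is this property with $P_{x,v}\in E[T]$. Systems are preserved by direct
sums, tensor products, duals, exterior powers, and restriction to open subgroups.

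Any conjugate of $sp_x(\Frob_v)$ with $v\notin S_x$ is called a \emph{Frobenius element}. Its
\emph{characteristic} is the prime below $v$, and its \emph{eigenvalues} are the roots of $P_{x,v}$.

\begin{lemma}\label{dense}
The Frobenius elements of characteristic outside a given finite set are dense in $\Pi$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite quotient of $\Pi$ and $Y\to X$ the corresponding connected Galois cover. A dense
open subset of $X$ is finite \'etale over an open subset $B$ of an affine space over $K$. Hilbert's
irreducibility theorem gives a point of $B(K)$ whose fibre in $Y$ is a single point. If $x\in X$ is
the image of the latter, then $\Gal_{K(x)}\to Q$ is surjective. Now apply Chebotarev's theorem to
$K(x)$.
\end{proof}

Put $\bG_\lambda:=\bG_{V_\lambda}$, a reductive group. The system is \emph{connected} if every
$\bG_\lambda$ is connected. In that case restriction to an open subgroup does not change
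$\bG_\lambda$. The next lemma is due to Serre \cite{Se81}. We include the standard short argument
(compare \cite{SZ95}).

\begin{lemma}\label{conn}
Every system becomes connected on some open normal subgroup of $\Pi$.
\end{lemma}

\begin{proof}
Fix $\lambda_0$ above $\ell_0$ and a stable lattice $\Lambda\subset V_{\lambda_0}$. Let $\Pi'$ be
the kernel of the action on $\Lambda/\ell_0^2\Lambda$. Given $\lambda$, take a Frobenius element
$F\in\Pi'$ of characteristic different from $\ell$ and $\ell_0$. Under $\iota_{\lambda_0}$ its
eigenvalues are congruent to $1$ modulo $\ell_0^2$, so they generate a torsion-free group. The
Zariski closure of the group generated by $F$ in $\bG_\lambda$ is then the product of a torus and
a unipotent group, and so lies in $\bG_\lambda^\circ$. By Lemma \ref{dense}, $\Pi'$ maps into
$\bG_\lambda^\circ$. Its image is Zariski dense there because $\Pi'$ has finite index.
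\end{proof}

\subsection{Tame inertia weights}\label{tame}
Let $L$ be a number field in which $\ell$ is unramified, and $I_v$ an inertia group at a place
$v\mid\ell$. We recall some facts from \cite[\S1]{Se72}. The irreducible representations of $I_v$
over $k$ are powers of the fundamental characters $\theta_d:I_v\to k^*$, $d\geq1$. The character
$\theta_d$ has order $\ell^d-1$, and
\begin{equation}\label{norm}
\theta_1=\bar\epsilon_\ell,\qquad
\theta_d=\theta_{de}^{\,1+\ell^d+\cdots+\ell^{(e-1)d}}.
\end{equation}
Call a character $\theta$ of $I_v$ \emph{$N$-bounded} if, for some $d$,
\begin{equation}\label{digits}
\theta=\theta_d^{\,a_0+a_1\ell+\cdots+a_{d-1}\ell^{d-1}}
\qquad\text{with }a_j\in\Z,\ |a_j|\leq N.
\end{equation}
By \eqref{norm}, $d$ may be replaced by any multiple. Hence the product of an $N$-bounded and an
$N'$-bounded character is $(N+N')$-bounded. The tame inertia weights of a representation are the
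digits $a_j\in[0,\ell-1]$ (not all $\ell-1$) of its composition factors under $I_v$.

\begin{lemma}\label{bdd}
Let $\theta$ be $N$-bounded, and let $c$ and $f$ be positive integers.
\begin{enumerate}[(i)]
\item If $\theta^c=1$ and $cN<\ell-1$, then $\theta=1$.
\item If $\theta^{\ell^f}=\theta$ and $2N<\ell-1$, then \eqref{digits} holds with $d=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\ell^d-1$ divides $\sum_{j<d}b_j\ell^j$ and all $|b_j|<\ell-1$. The sum has absolute value
less than $\ell^d-1$, so it is zero. Reducing modulo $\ell$ repeatedly shows that all $b_j$ vanish.
For (i), take $b_j=ca_j$. For (ii), arrange that $f\mid d$ and take $b_j=a_j-a_{j-f}$, with indices
modulo $d$. Then $(a_j)$ has period $f$, and \eqref{norm} applies.
\end{proof}

We call a system $\{V_\lambda\}_\lambda$ \emph{bounded} if there are a finite extension $L/K$, a
continuous homomorphism $s:\Gal_L\to\Pi$ lifting the inclusion $\Gal_L\subset\Gal_K$, and an
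integer $N$, such that for almost all $\lambda$ and all finite places $v$ of $L$:
\begin{enumerate}
\item[(B)] the composition factors of $\overline V_\lambda^{\sss}$ under $I_v$, acting through $s$,
are trivial if $v\nmid\ell$ and $N$-bounded if $v\mid\ell$.
\end{enumerate}
We may enlarge $L$, since for almost all $\ell$ this does not change the inertia groups above
$\ell$. So boundedness passes to open subgroups of $\Pi$. It is also preserved by direct sums,
tensor products, duals, and exterior powers. Under the hypotheses of Theorem \ref{main}, the system
$\{\rho_\lambda\otimes\Ql\}_\lambda$ is bounded: take $L=K'$, $s=sp_x|_{\Gal_L}$, and
$N=\max\{N_1,N_2\}$.

\subsection{Finiteness theorems and Hecke characters}\label{quoted}
For a number field $L$, a tuple of integers $\mm=(m_\tau)$ indexed by the embeddings
$\tau:L\to\overline\Q$, and $a\in L^*$, put $a^\mm:=\prod_\tau\tau(a)^{m_\tau}$. Besides class
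field theory, we shall use four classical results.
\begin{enumerate}
\item[(F1)] (Hermite--Minkowski) A number field has only finitely many extensions of bounded degree
that are unramified at all finite places.
\item[(F2)] The group $\Delta$ is topologically finitely generated. Indeed, it is the profinite
completion of the fundamental group of $X(\mathbb C)$ \cite[Exp.~XII, XIII]{SGA1}.
\item[(F3)] (Katz--Lang \cite[Theorem 1]{KL81}) For $X$ smooth, geometrically connected, and of
finite type over a number field, the image of $\Delta$ in $\pi_1(X)^{\mathrm{ab}}$ is finite.
\item[(F4)] (Weil; see \cite[Ch.~II]{Se98}) Let $\psi$ be a homomorphism from the group of
fractional ideals of $L$ to $\overline\Q^*$, with $\psi((a))=a^\mm$ for some $\mm$ and all
$a\in L^*$. For each $\lambda$ there is a character $\psi_\lambda:\Gal_L\to\Ql^*$, unramified
outside $\ell$, with $\psi_\lambda(\Frob_v)=\psi(v)$ for $v\nmid\ell$.
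\end{enumerate}
When $X=\operatorname{Spec}K$, statements (F2) and (F3) are trivial.

\section{Residual irreducibility of subrepresentations}
\subsection{Permutation representations and characters}\label{small}
Condition (B) is used only in the two propositions of this subsection.

\begin{prop}\label{perm}
Let $\{V_\lambda\}_\lambda$ be a bounded system and $n\geq1$. There is an open subgroup
$\Pi'\subset\Pi$ with the following property for almost all $\lambda$. If $\Pi$ acts continuously
on a set $\Omega$ with $|\Omega|\leq n$, and every composition factor of $k[\Omega]$ occurs in
$\overline V_\lambda^{\sss}$, then $\Pi'$ acts trivially on $\Omega$.
\end{prop}

\begin{proof}
Take $L,s,N$ as in (B), and let $\ell$ be large. For a finite place $v$ of $L$, the composition
factors of $k[\Omega]$ under $I_v$ are characters of order dividing $n!$. They are trivial, by (B)
and Lemma \ref{bdd}(i). Thus $I_v$ acts unipotently through a group of order prime to $\ell$, and
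so acts trivially. By (F1) there is a finite extension $L'/L$, depending only on $L$ and $n$, such
that $s(\Gal_{L'})$ acts trivially on $\Omega$. By (F2), the open subgroup
$\Delta\cdot s(\Gal_{L'})$ has only finitely many continuous homomorphisms to the symmetric group
on $n$ letters that kill $s(\Gal_{L'})$. Let $\Pi'$ be the intersection of their kernels.
\end{proof}

\begin{prop}\label{char}
Let $\{V_\lambda\}_\lambda$ be a bounded system. There are an open subgroup $\Pi'\subset\Pi$, an
integer $h\geq1$, and one-dimensional systems
$\{\psi_{1,\lambda}\}_\lambda,\dots,\{\psi_{r,\lambda}\}_\lambda$ of $\Pi'$ with the following
property for almost all $\lambda$. Every one-dimensional composition factor $\chi$ of
$\overline V_\lambda^{\sss}$ satisfies $\chi^h|_{\Pi'}=\bar\psi_{i,\lambda}$ for some $i$.
\end{prop}

\begin{proof}
Take $L,s,N$ as in (B), with $L$ totally imaginary. Put $\Pi':=\pi_1(X_L)=\Delta\cdot s(\Gal_L)$,
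and let $\ell$ be large. The character $\eta:=\chi\circ s$ is unramified outside $\ell$, so we may
evaluate it on ideals prime to $\ell$.

Let $v\mid\ell$ have residue degree $f$. Since $\eta|_{I_v}$ extends to the decomposition group, it
equals its $\ell^f$th power. By Lemma \ref{bdd}(ii), it has the form \eqref{digits} with $d=f$.
Under local reciprocity, the characters $\theta_f^{\ell^j}$ ($0\leq j<f$) correspond on units to
the reciprocals of the $f$ embeddings of the residue field of $v$ in $k$ \cite[\S1.5]{Se72}. As $v$
varies, these embeddings are exactly the reductions of the maps $\iota_\lambda\circ\tau$. Global
reciprocity therefore gives a tuple $\mm$, with all $|m_\tau|\leq N$, such that
\begin{equation}\label{recip}
\eta((a))=\overline{a^\mm}\qquad\text{for all }a\in L^*\text{ prime to }\ell.
\end{equation}

There are finitely many tuples with $|m_\tau|\leq N$. If $u^\mm\neq1$ for some unit $u$ of $L$,
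then \eqref{recip} fails at $a=u$ for almost all $\lambda$. We may thus restrict attention to those
$\mm$ with $u^\mm=1$ for all units $u$. Let $b$ be the class number of $L$. For each such $\mm$,
define
$$\psi_\mm(\mathfrak a):=a^\mm,\qquad\text{where }\mathfrak a^b=(a).$$
This is a well-defined homomorphism with $\psi_\mm((a))=a^{b\mm}$, so (F4) provides characters
$\psi_{\mm,\lambda}$ of $\Gal_L$. By \eqref{recip} and Chebotarev's theorem,
$\eta^b=\bar\psi_{\mm,\lambda}$.

Pull the $\psi_{\mm,\lambda}$ back to $\Pi'$. Let $c$ be the order of the image of $\Delta$ in
$(\Pi')^{\mathrm{ab}}$, which is finite by (F3). The characters $\chi^{bc}$ and
$\bar\psi_{\mm,\lambda}^c$ are trivial on $\Delta$ and agree on $s(\Gal_L)$, so they agree on
$\Pi'$. Take $h=bc$ and the systems $\{\psi_{\mm,\lambda}^c\}_\lambda$.
\end{proof}

\subsection{A Frobenius element that separates weights}

\begin{prop}\label{frob}
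Let $\{V_\lambda\}_\lambda$ be a connected bounded system. There is an element $F\in\Pi$ with the
following properties for almost all $\lambda$. Let $t$ be the semisimple part of the image of $F$
in $\bG_\lambda$, and $\bT$ a maximal torus containing $t$.
\begin{enumerate}[(i)]
\item The map $\mu\mapsto\overline{\mu(t)}\in k^*$ is injective on the set of weights of $\bT$ in
$V_\lambda$.
\item If such a weight satisfies $\overline{\mu(t)}=\chi(F)$ for a one-dimensional composition
factor $\chi$ of $\overline V_\lambda^{\sss}$, then $\mu$ is trivial on $\bT^{\sss}$.
\end{enumerate}
\end{prop}

\begin{proof}
With the notation of Proposition \ref{char}, form the system of $\Pi'$
$$\widetilde V_\lambda:=V_\lambda\oplus V_\lambda^{\otimes h}\oplus
\psi_{1,\lambda}\oplus\cdots\oplus\psi_{r,\lambda}.$$
By Lemma \ref{conn} we may shrink $\Pi'$ so that it is connected. Among its Frobenius elements,
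choose $F$ with the largest number of distinct eigenvalues. Discard the finitely many $\lambda$ for
which $\ell$ is the characteristic of $F$, or two distinct eigenvalues of $F$ have the same
reduction.

The algebraic monodromy group $\widetilde\bG\subset\bG_\lambda\times\mathbb G_m^r$ of
$\widetilde V_\lambda$ is connected and reductive, and it maps onto $\bG_\lambda$ with central
kernel. So the preimage $\widetilde\bT$ of $\bT$ is a maximal torus. It contains the semisimple
part $\tilde t$ of the image of $F$. It also contains $\bT^{\sss}\times1$, because
$\widetilde\bG^{\der}=\bG_\lambda^{\der}\times1$.

Let $\nu$ be the number of distinct weights of $\widetilde\bT$ in $\widetilde V_\lambda$. The
elements of $\widetilde\bG$ with at least $\nu$ distinct eigenvalues form a nonempty Zariski open
set. By Lemma \ref{dense}, this set contains the image of a Frobenius element of characteristic
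other than $\ell$. By maximality, $F$ has at least $\nu$ distinct eigenvalues. Hence the $\nu$
weights take distinct values at $\tilde t$, and these values have distinct reductions. This proves
(i).

In the situation of (ii), $\overline{\mu(t)}^{\,h}=\chi(F)^h=\bar\psi_{i,\lambda}(F)$ for some $i$.
Both $\mu^h$ and the $i$th projection to $\mathbb G_m$ are weights of $\widetilde V_\lambda$, and
their values at $\tilde t$ have the same reduction. So they are equal on $\widetilde\bT$. Therefore
$\mu^h$ is trivial on the torus $\bT^{\sss}$, and so is $\mu$.
\end{proof}

\subsection{Type A and irreducibility}

\begin{thm}\label{connected}
Let $\{V_\lambda\}_\lambda$ be a connected bounded system. For almost all $\lambda$:
\begin{enumerate}[(i)]
\item non-isomorphic subrepresentations of $V_\lambda$ have non-isomorphic semisimplified
reductions;
\item every type A irreducible subrepresentation of $V_\lambda$ is residually irreducible.
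\end{enumerate}
\end{thm}

\begin{proof}
Let $n=\dim V_\lambda$. Proposition \ref{perm}, applied to $\{\End(V_\lambda)\}_\lambda$ and $n$,
gives an open subgroup $\Pi'$. Consider the bounded system of $\Pi'$
$$R_\lambda:=V_\lambda\oplus\bigoplus_{d=0}^{n^2}{\textstyle\bigwedge^d}\End(V_\lambda),$$
whose algebraic monodromy groups are again the $\bG_\lambda$. Proposition \ref{frob}, applied to
this system, gives $F\in\Pi'$. Fix $\lambda$ outside the exceptional sets of these two
propositions, with $\ell$ odd and large enough for Lemma \ref{model}. No further $\lambda$ will be
excluded. Let $t\in\bT\subset\bG_\lambda$ be as in Proposition \ref{frob}.

A subrepresentation of $V_\lambda$ is determined up to isomorphism by its multiset of
$\bT$-weights. By Proposition \ref{frob}(i), that multiset is determined by the eigenvalues of $F$
on the reduction. This proves (i).

Let $W\subset V_\lambda$ be irreducible of type A, and use the notation of Lemma \ref{model}.
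Suppose that $U$ is a $\Pi$-stable subspace with $0\neq U\neq k^w$. Let
$q:\bG_\lambda\to\prod_i\PGL_{m_i}$ be the map onto the adjoint group of $\bG_W$. Through $q$, the
group $\bG_\lambda$ acts by conjugation on $M_{m_i}(\Ql)=\Ql\oplus\fsl_{m_i}(\Ql)$. Scalars and
$d\phi$ give equivariant embeddings
\begin{equation}\label{embed}
M_{m_i}(\Ql)\hookrightarrow\End(W)\hookrightarrow\End(V_\lambda).
\end{equation}

\smallskip
\textit{Step 1: $U$ is spanned by weight vectors of $\bD_k$.}
By \eqref{embed}, each root $\alpha$ of the maximal torus $q(\bT)$ gives a nontrivial weight
$\alpha\circ q$ of $R_\lambda$. The trivial weight also occurs, so
$\overline{\alpha(q(t))}\neq1$ by Proposition \ref{frob}(i). In other words, the $m_i$ eigenvalues
of the $i$th component of $g_F$ have distinct reductions. Hence $g_F$ is diagonalizable over $\cO$.
After changing the basis of $W$ by an element of $\phi(\bS(\cO))$, we may assume
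$g_F\in\bD(\cO)$.

Now $q(t)$ is the image of $g_F$. It is diagonal and regular, so $q(\bT)$ is the diagonal torus.
Thus $\bT$ and $\bD$ have the same image in $\PGL(W)$, and hence the same weight spaces in $W$.
These are spanned by basis vectors. By Proposition \ref{frob}(i), their reductions are exactly the
eigenspaces of $F$ on $k^w$. Since $U$ is stable under $F$, the claim follows.

\smallskip
\textit{Step 2: the stabilizer of $U$ is reducible on a standard representation.}
By Lemma \ref{model}(ii), there is a factor $\SL_m$ of $\bS$ for which the Lie algebra
$$\fh:=\{Y\in\fsl_m(k):d\phi(Y)U\subset U\}$$
is not all of $\fsl_m(k)$. The components of the $g_\gamma$ in this factor reduce to a projective
representation $\Pi\to\PGL_m(k)$. Its image normalizes $\fh$, since each $\phi(\bar g_\gamma)$
preserves $U$.

By Step 1, $\fh$ contains the diagonal matrices of trace zero and is normalized by the diagonal
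torus. It is therefore spanned by those matrices together with some of the off-diagonal matrix
units $e_{ab}$. Choose $a\neq b$ with $e_{ab}\notin\fh$. Let $e_1,\dots,e_m$ be the standard basis
of $k^m$, and consider the span of $e_b$ and of all $e_c$ with $e_{cb}\in\fh$. It is $\fh$-stable,
because $[e_{c'c},e_{cb}]=e_{c'b}$ for $c'\neq b$. It does not contain $e_a$. So $\fh$ is reducible
on $k^m$.

\smallskip
\textit{Step 3: $\Pi'$ preserves a proper nonzero coordinate subspace of $k^m$.}
As $\ell$ is odd, the vectors $e_1,\dots,e_m$ have distinct weights under the diagonal matrices of
trace zero. So every $\fh$-submodule of $k^m$ is a coordinate subspace. Let $\Omega$ be the set of
simple $\fh$-submodules of $k^m$. Its members involve disjoint sets of coordinates, so their sum
$Q$ is direct and $|\Omega|\leq m\leq n$. They are proper subspaces by Step 2.

The group $\Pi$ permutes $\Omega$, and it permutes the corresponding projectors in $\End(Q)$ in the
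same way. Since $\End(Q)$ is a subquotient of the $\Pi$-module $M_m(k)$, so is $k[\Omega]$. By
\eqref{embed} and the Brauer--Nesbitt theorem, the composition factors of $k[\Omega]$ occur in the
reduction of $\End(V_\lambda)$. By the choice of $\Pi'$, every $A\in\Omega$ is $\Pi'$-stable. Fix
one, spanned by the $e_a$ with $a\in J$.

\smallskip
\textit{Step 4: the contradiction.}
The subspace $\Hom(k^m/A,A)\subset M_m(k)$ is $\Pi'$-stable of dimension $d=|J|(m-|J|)>0$. Its top
exterior power is a line on which $\Pi'$ acts by a character $\chi$. This line is spanned by the
reduction of
$$\omega:=\bigwedge_{a\in J,\ b\notin J}e_{ab}\ \in\ {\textstyle\bigwedge^d}M_m(\cO).$$
By \eqref{embed}, $\chi$ is a composition factor of $\overline R_\lambda^{\sss}$, and $\omega$ is a
weight vector for $\bT$ in $R_\lambda$. If $\mu$ is its weight, then $\chi(F)=\overline{\mu(t)}$.
By Proposition \ref{frob}(ii), $\mu$ is trivial on $\bT^{\sss}$. But $q(\bT^{\sss})=q(\bT)$
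contains the class of the diagonal matrix with entries $2$ on $J$ and $1$ elsewhere. This element
multiplies $\omega$ by $2^d$, which is not $1$ in $\Ql$. The contradiction proves (ii).
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
By \S\ref{tame}, the system $\{\rho_\lambda\otimes\Ql\}_\lambda$ is bounded. So Theorem \ref{main}
is a special case of the following statement.

\begin{thm}\label{general}
Let $\{V_\lambda\}_\lambda$ be a bounded system. For almost all $\lambda$, every type A irreducible
subrepresentation $W$ of $V_\lambda$ is residually irreducible.
\end{thm}

\begin{proof}
Choose $\Pi'$ as in Lemma \ref{conn}. Take $\lambda$ with $\ell\nmid[\Pi:\Pi']$ for which Theorem
\ref{connected} holds on $\Pi'$. Write $W|_{\Pi'}\cong\bigoplus_iW_i^{\oplus f_i}$ with the $W_i$
irreducible and pairwise non-isomorphic. Each $\bG_{W_i}$ is a quotient of $\bG_W^\circ$, so $W_i$
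is of type A. By Theorem \ref{connected}, the $\overline W_i^{\sss}$ are irreducible and pairwise
non-isomorphic. Now apply Lemma \ref{average}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A simple Lie algebra with a nontrivial representation of dimension at most $3$ has type $A_1$ or
$A_2$. So (i) follows from Theorem \ref{main}.

In (ii), $\bG_W^{\der}$ is irreducible on $W$. It would act trivially on any $\Pi$-stable line in
the space $\End^0(W)$ of trace zero endomorphisms, so by Schur's lemma there is no such line. The
irreducible constituents of $\End^0(W)$ are of type A. By Theorem \ref{general} for
$\{\End(\rho_\lambda\otimes\Ql)\}_\lambda$, the reduction of $\End^0(W)$ therefore has no
one-dimensional composition factor, for almost all $\lambda$.

Let $\overline W$ be a reduction of $W$. For almost all $\lambda$ it is irreducible, and hence
semisimple under the normal subgroup $[\Pi,\Pi]$. If it were reducible under that subgroup, then
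$\End^0(\overline W)^{[\Pi,\Pi]}$ would be nonzero. The group $\Pi$ acts on this space through an
abelian quotient, so it would have a stable line in it. This is a contradiction.
\end{proof}

\end{document}
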